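# A short proof of the shuffling theorem for coupled tilings of the Aztec diamond

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keating and Nicoletti showed that a modified domino shuffle samples the interacting $k$-tilings of the Aztec diamond exactly. We prove their theorem, for every $k$ and all their weights, directly from the definitions. The proof regroups the four kinds of interaction and counts the level crossings of a walk from $k$ to $0$. It also gives the product formula for the partition function.

## 1. Previous work and what is new

Domino shuffling is due to Elkies, Kuperberg, Larsen and Propp [EKLP]. Corteel, Gitlin and Keating [CGK] introduced a model of $k$ interacting tilings and computed its partition function using colored vertex models. Keating and Nicoletti [KN, Theorem 4.1] found a shuffling algorithm for this model. The two earlier arguments for its correctness that I know of are both in [KN].

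* **The general proof** writes the weights as products of LLT polynomials, using [CGK]. It feeds the branching and skew Cauchy identities of [GK] into the Markov chain construction of Borodin and Ferrari [BF]. One case analysis computes the resulting particle dynamics, and a second translates them back to dominoes.
* **A local proof** by spider moves is sketched in [KN, Appendix A] for $k=2$ and uniform weights, with a remark on other weights. It rests on a check of 36 boundary conditions and on a counting lemma whose proof is omitted.

This paper gives a complete local proof of the general theorem. It uses no symmetric functions, vertex models or particle systems, and it assumes no earlier result, not even the correctness of the ordinary shuffle. There are two main points.

1. Fix the data that a shuffling step preserves. Then the interactions can be absorbed into the weights of individual horizontal dominoes, and these weights are the same before and after the step (Lemma 2). This replaces the 36 checks, for all $k$ at once.
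2. Along a diagonal, the powers of $t$ at creations and destructions are the levels of the down-steps and up-steps of one walk from $k$ to $0$ (Lemma 3). The omitted lemma of [KN] amounts to the case $k=2$, level $1$.

The cell-by-cell outline is that of Ciucu [C], Propp [P] and [KN, Appendix A], and Lemma 1 is classical. The crossing count is akin to the matching of addable and removable ribbons of equal height in the work of Shimozono and White [SW] and van Leeuwen [vL]. The latter paper proves a dual Cauchy identity for ribbon tableaux bijectively.

## 2. The theorem

### The model

Name each unit lattice square by its center $(p,q)\in(\mathbb Z+\frac12)^2$. The Aztec diamond $A_n$ of rank $n$ consists of the squares with $|p|+|q|\le n$. In rank $n$, the square $(p,q)$ lies on *diagonal* $q-p+n$. It is *white* if this number is odd and *gray* otherwise.

A domino has *type* S, N, W or E according as its white square is its left, right, bottom or top square.

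Fix nonnegative reals $t,c_1,c_2,\dots,b_1,b_2,\dots$, with the convention $0^0=1$. In rank $n$, a domino whose white square is on diagonal $2i-1$ has weight $c_i$ if its type is S, weight $b_{n+1-i}$ if its type is N, and weight $1$ if it is vertical.

A *$k$-tiling* $\mathbf T$ of rank $n$ is a $k$-tuple of domino tilings of $A_n$, with *colors* $1,\dots,k$. An *interaction* consists of two colors $l<m$ and a white square such that the dominoes of colors $l$ and $m$ covering that square have, in this order, the types

$$(\mathrm S,\mathrm S),\qquad(\mathrm S,\mathrm N),\qquad(\mathrm S,\mathrm W)\qquad\text{or}\qquad(\mathrm W,\mathrm N).$$

These are the four pictures of [KN], in the order drawn there. The weight $\operatorname{wt}(\mathbf T)$ is $t^{\#\text{interactions}}$ times the product of the weights of all the dominoes.

### The algorithm

Start from the empty $k$-tiling of rank $0$. Step $n$ passes from rank $n-1$ to rank $n$ as follows.

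1. In each color, slide every domino one unit in the compass direction of its type, and delete each pair of dominoes that exchange places. The uncovered part of $A_n$ splits uniquely into $2\times2$ blocks, called the *holes* of that color. (We reprove this below.)
2. For $l=1,\dots,k$ in turn, fill each hole $Q$ of color $l$ independently. Use two horizontal dominoes with probability $z/(1+z)$ and two vertical dominoes otherwise, where
$$z=c_i\,b_{n+1-i}\,t^{\#_1+\#_2}.$$
Here:
   * $2i-1$ is the diagonal, in rank $n$, of the lower left square of $Q$;
   * $\#_1$ counts the colors $m>l$ in which $Q$ is a hole, or in which the left or bottom half of $Q$ is a domino;
   * $\#_2$ counts the (already filled) colors $m<l$ in which the upper right square of $Q$ is covered by a domino not contained in $Q$.

This is the algorithm of [KN, Theorem 4.1], indexed as in their Section 4.1. In their factor $b_{N-i+2}$, the letter $N$ is the rank before the step. The diagonal printed as $2i$ in their theorem is the diagonal $2i-1$ of that section.

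**Theorem** ([KN]; the formula for $Z_n$ is from [CGK]). *After $n$ steps, the algorithm yields each $k$-tiling $\mathbf T$ of rank $n$ with probability $\operatorname{wt}(\mathbf T)/Z_n$, where*

$$Z_n=K_1K_2\cdots K_n,\qquad K_n=\prod_{i=1}^{n}\prod_{h=0}^{k-1}\bigl(1+c_i\,b_{n+1-i}\,t^h\bigr).$$

*In particular, $Z_n$ is the sum of the weights of all $k$-tilings of rank $n$.*

## 3. Proof

Fix $n\ge1$. Call objects of rank $n-1$ *old* and objects of rank $n$ *new*.

### 3.1. Cells and patterns

For $1\le i,j\le n$, the *cell* $Q_{ij}$ is the $2\times2$ block centered at $(j-i,\ i+j-n-1)$. The cells $Q_{i1},\dots,Q_{in}$ form a chain along the new diagonal $2i-1$: the upper right square of each is the lower left square of the next. A *side* of a cell is one of the four dominoes it contains. We need the following geometric fact.

> **(G)** The cells lie in $A_n$. Each square of $A_{n-1}$ is in two cells, and each other square of $A_n$ is in one. Each domino in $A_n$ is a side of exactly one cell.

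To check this, use the coordinates $(u,v)=(q-p+n,\ p+q+n)$. Squares become integer points with $u+v$ odd. The diamond $A_n$ is given by $0\le u,v\le 2n$, and $A_{n-1}$ by $0<u,v<2n$. The cell $Q_{ij}$ consists of the four neighbors of $(2i-1,2j-1)$. So the cells containing a square are found by changing its even coordinate by $\pm1$ within $[0,2n]$. A domino $\{(u,v),(u',v')\}$ with $u$ odd lies only in the cell centered at $(u,v')$.

White and gray are exchanged between the two ranks. The definitions give the following table for the sides of $Q_{ij}$.

| type | S | W | N | E |
|---|---|---|---|---|
| old domino: side | top | right | bottom | left |
| old domino: white square | upper left | lower right | lower right | upper left |
| new domino: side | bottom | left | top | right |
| new domino: white square | lower left | lower left | upper right | upper right |
| weight, old or new | $c_i$ | $1$ | $b_{n+1-i}$ | $1$ |

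For the old weights, note that the upper left and lower right squares lie on the old diagonals $2i-1$ and $2(i-1)-1$.

Call two sets $T,T'$ of dominoes in $A_n$ *complementary* if, for every cell $Q$, the sides of $Q$ in $T$ and the sides of $Q$ in $T'$ together cover each square of $Q$ exactly once, counted with multiplicity.

**Lemma 1.** *If $T$ and $T'$ are complementary, then $T$ tiles $A_{n-1}$ if and only if $T'$ tiles $A_n$.*

*Proof.* By (G), $T$ and $T'$ together cover each square of $A_{n-1}$ twice and each other square of $A_n$ once. ∎

Let $T$ be an old tiling. By the table, each domino slides to the opposite side of its cell. So a domino alone in its cell survives, and two dominoes in one cell are deleted. Now put a horizontal or a vertical pair in each cell that contained no domino of $T$. The result is complementary to $T$, so it tiles $A_n$.

Hence **the holes are exactly the cells that contained no old domino**. The splitting into blocks is unique because the leftmost square in the top row of a region determines its block, and we can remove that block and repeat.

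Now take $k$ colors. A *site* is a pair $(Q,l)$ of a cell and a color, and its dominoes are those of color $l$ contained in $Q$. A *pattern* assigns a subset $\pi(Q,l)\subseteq Q$ to each site:

* for an old $k$-tiling, $\pi(Q,l)$ is the set of squares covered by the dominoes of the site;
* for a new $k$-tiling, it is the set of squares of $Q$ *not* covered by the dominoes of the site.

Step $n$ preserves the pattern. By Lemma 1, the same patterns occur in both ranks.

**From now on, fix one such pattern $\pi$.** Let $C$ be the set of *creation* sites, where $\pi(Q,l)=\varnothing$. Let $D$ be the set of *destruction* sites, where $\pi(Q,l)=Q$. At the remaining *sliding* sites, $\pi(Q,l)$ is a side, and it determines one old and one new domino, of the same type.

An old $k$-tiling with pattern $\pi$ is thus a free choice of a horizontal or vertical pair at each site of $D$. A new one is such a choice at each site of $C$. Denote them by

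$$\mathbf T_X\quad(X\subseteq D)\qquad\text{and}\qquad\mathbf T'_Y\quad(Y\subseteq C),$$

where $X$ and $Y$ are the sets of sites with horizontal pairs.

For a site $s=(Q,l)$ with $Q=Q_{ij}$, define

$$\alpha_l(Q)=\mathbf 1\bigl[\text{the lower left square of }Q\text{ is not in }\pi(Q,l)\bigr],$$

$$\beta_l(Q)=\mathbf 1\bigl[\text{the upper right square of }Q\text{ is in }\pi(Q,l)\bigr],$$

$$e(s)=\sum_{m<l}\beta_m(Q)+\sum_{m>l}\alpha_m(Q),\qquad z_s=c_i\,b_{n+1-i}\,t^{e(s)}.$$

We have $\alpha_m(Q)=1$ exactly when, in color $m$, the cell $Q$ is a hole or a surviving domino slides to its left or bottom side. We have $\beta_m(Q)=1$ exactly when the new domino of color $m$ on the upper right square is not contained in $Q$. So $e(s)=\#_1+\#_2$ at each creation site $s$.

This number depends only on $\pi$, and not on the choices made earlier in the step. Therefore

$$\Pr(\mathbf T_X\to\mathbf T'_Y)=\frac{\prod_{s\in Y}z_s}{\prod_{s\in C}(1+z_s)}.\tag{1}$$

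### 3.2. The weights factor

**Lemma 2.** *There is a number $M$, depending only on $\pi$ and the parameters, such that for all $X\subseteq D$ and $Y\subseteq C$,*

$$\operatorname{wt}(\mathbf T_X)=M\prod_{s\in X}z_s,\qquad\operatorname{wt}(\mathbf T'_Y)=M\prod_{s\in Y}z_s.$$

*Proof.* Take a $k$-tiling with pattern $\pi$, old or new. For a cell $Q$, let $S_l,W_l,N_l,E_l\in\{0,1\}$ indicate which types occur among the dominoes of the site $(Q,l)$. We claim that, in both ranks, the number of interactions between colors $l<m$ is

$$\sum_Q\bigl(S_l\,\alpha_m+\beta_l\,N_m\bigr).\tag{2}$$

*New rank.* The table gives $\alpha=S+W$ and $\beta=1-N-E$ in each color. Assign the interactions (S,S) and (S,W) to the cell of their domino of color $l$. Assign (S,N) and (W,N) to the cell of their domino of color $m$. In a cell, S and W share a white square, and so do N and E. So the number assigned to $Q$ is

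$$S_l(S_m+W_m)+(1-N_l-E_l)N_m=S_l\alpha_m+\beta_lN_m.$$

*Old rank.* Now $\alpha=1-N-E$ and $\beta=S+W$. Assign each interaction to the cell of its domino of color $l$. An S of color $l$ interacts with every type except E, and a W of color $l$ interacts only with N. In a cell, S and E share a white square, and so do W and N. So the number assigned to $Q$ is

$$S_l(1-E_m)+W_lN_m=S_l(1-N_m-E_m)+(S_l+W_l)N_m=S_l\alpha_m+\beta_lN_m.$$

This proves (2). Summing over $l<m$, we see that in both ranks the weight of the $k$-tiling is a product over its horizontal dominoes. At the site $s=(Q,l)$ with $Q=Q_{ij}$, an S and an N contribute respectively

$$c_i\,t^{\sum_{m>l}\alpha_m(Q)}\qquad\text{and}\qquad b_{n+1-i}\,t^{\sum_{m<l}\beta_m(Q)}.$$

So a horizontal pair contributes $z_s$, a vertical pair contributes $1$, and the sliding sites contribute the same factor $M$ in both ranks. ∎

### 3.3. A walk from $k$ to $0$

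**Lemma 3.** *Fix $1\le i\le n$ and $0\le h\le k-1$. Among the sites $s$ in the cells $Q_{i1},\dots,Q_{in}$ with $e(s)=h$, there is exactly one more creation site than destruction site. Consequently,*

$$\prod_{s\in C}(1+z_s)=K_n\prod_{s\in D}(1+z_s).\tag{3}$$

*Proof.* Regard $\alpha(Q)$ and $\beta(Q)$ as vectors in $\{0,1\}^k$. In a new tiling, the domino on the square shared by $Q_{ij}$ and $Q_{i,j+1}$ lies in exactly one of these two cells. The lower left square of $Q_{i1}$ and the upper right square of $Q_{in}$ each belong to only one cell. Hence

$$\alpha(Q_{i1})=(1,\dots,1),\qquad\beta(Q_{ij})=\alpha(Q_{i,j+1}),\qquad\beta(Q_{in})=(0,\dots,0).$$

Start with the vector $(1,\dots,1)$ and visit $Q_{i1},\dots,Q_{in}$ in order. In each cell $Q$, change $\alpha(Q)$ into $\beta(Q)$ one entry at a time, for $l=1,\dots,k$. The sum of the entries performs a walk from $k$ to $0$.

When we treat the site $s=(Q,l)$, the other entries are $\beta_1,\dots,\beta_{l-1},\alpha_{l+1},\dots,\alpha_k$, and their sum is $e(s)$. There are three possibilities.

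* At a creation site, $(\alpha_l,\beta_l)=(1,0)$, so the walk steps from $e(s)+1$ down to $e(s)$.
* At a destruction site, $(\alpha_l,\beta_l)=(0,1)$, so it steps from $e(s)$ up to $e(s)+1$.
* At a sliding site, $\alpha_l=\beta_l$, because a side contains exactly one of two opposite corner squares. The walk stays where it is.

A walk from $k$ to $0$ with these steps goes from $h+1$ to $h$ exactly once more than it goes from $h$ to $h+1$. This proves the first statement. Since $z_s$ depends only on $i$ and $e(s)$, and $0\le e(s)\le k-1$, equation (3) follows. ∎

### 3.4. Proof of the theorem

We use induction on $n$. The case $n=0$ is trivial, with $Z_0=1$.

Take any new $k$-tiling, let $\pi$ be its pattern, and write it as $\mathbf T'_Y$. It can arise only from the old $k$-tilings $\mathbf T_X$ with the same pattern. By the induction hypothesis, (1), Lemma 2 and (3),

$$\begin{aligned}
\Pr(\mathbf T'_Y)&=\sum_{X\subseteq D}\frac{M\prod_{s\in X}z_s}{Z_{n-1}}\cdot\frac{\prod_{s\in Y}z_s}{\prod_{s\in C}(1+z_s)}\\[4pt]
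&=\frac{\operatorname{wt}(\mathbf T'_Y)}{Z_{n-1}}\cdot\frac{\prod_{s\in D}(1+z_s)}{\prod_{s\in C}(1+z_s)}
=\frac{\operatorname{wt}(\mathbf T'_Y)}{Z_{n-1}K_n}
=\frac{\operatorname{wt}(\mathbf T'_Y)}{Z_n}.
\end{aligned}$$

These probabilities sum to $1$, so $Z_n$ is the sum of the weights. ∎

## 4. A bijective form

The same lemmas make the product formula bijective, as the original shuffle does for one color [EKLP].

**Corollary.** *There is an explicit bijection between the $k$-tilings of rank $n$ and the subsets $B$ of*

$$\{(i,j,h):\ i,j\ge1,\ \ i+j\le n+1,\ \ 0\le h<k\},$$

*under which $\operatorname{wt}(\mathbf T)=\prod_{(i,j,h)\in B}c_ib_jt^h$.*

*Proof.* Fix a pattern and a pair $(i,h)$. The walk of Lemma 3 crosses between $h+1$ and $h$ alternately downward and upward, beginning and ending downward. Match each destruction site with the next creation site of the same level, and copy its choice of horizontal or vertical pair. Only the first creation site is unmatched. Fill it horizontally exactly when $(i,n+1-i,h)\in B$.

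For each pattern, this is a bijection from old $k$-tilings together with $nk$ bits to new $k$-tilings. Matched sites have equal $z_s$. So by Lemma 2, the weight is multiplied by $c_ib_{n+1-i}t^h$ for each bit that is set. Induction on $n$ finishes the proof. ∎
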